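\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\e}{\mathbf e}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Bounded modules over affine super Yangians and Schur-Weyl duality}
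\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all parameters $(\lambda,\beta)\neq(0,0)$, we show that the simple modules with finitely many weights over the affine super Yangian of $\mathfrak{sl}_{m|n}$ correspond bijectively to the simple modules over tensor products of two degenerate double affine Hecke algebras. The Schur-Weyl functor of Guay, Jankovic and Ueda is the case of a single factor, and we prove that it is an equivalence in every level. We obtain the same equivalence for deformed double current superalgebras.
\end{abstract}

\section{Introduction}

Schur-Weyl duality of double affine type was established by Varagnolo and Vasserot \cite{VV} for quantum toroidal algebras, and by Guay \cite{Gu1,Gu2} for affine Yangians and deformed double current algebras. Lu \cite{Lu} treated quantum toroidal superalgebras with generic parameters and obtained an equivalence of categories in levels $l<m+n-2$. The affine super Yangian $Y_{\lambda,\beta}(\widehat{\mathfrak{sl}}(m|n))$ was defined by Ueda \cite{Ue} for $m,n\ge2$ and $m\ne n$. Guay, Jankovic and Ueda \cite{GJU} constructed a functor $SW$ from modules over the degenerate double affine Hecke algebra (DDAHA) $\HH_{t,c}(S_l)$ to modules over this Yangian. They proved that it is an equivalence onto the integrable modules of level $l$ when $l<\min(m,n)$. Their proof uses tensors with pairwise distinct factors, which exist only when $l$ is small.

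We remove the bound on $l$, and we also remove the hypothesis that the module has a level. Call a module \emph{bounded} if it is the sum of finitely many weight spaces for $\mathfrak{sl}_{m|n}$, of arbitrary dimensions. Our main result is Theorem \ref{main}, which holds for every $(\lambda,\beta)\ne(0,0)$. It says first that $SW$ is an equivalence for all $l$. It then extends $SW$ to fully faithful functors $SW_{a,b}$ on modules over
\[
\HH_{t,c}(S_a)\ot\HH_{t-(m-n)c,\,-c}(S_b),\qquad a,b\ge0 .
\]
Every bounded module has a finite filtration by modules $SW_{a,b}(M)$, and every simple bounded module is obtained exactly once from a simple $M$. These statements fail at $(\lambda,\beta)=(0,0)$. We do not determine the extensions between modules attached to different pairs $(a,b)$.

The main difficulty is at rational values of $t/c$. At these values the DDAHA need not be Morita equivalent to its spherical subalgebra, and additional highest weights appear. We overcome both problems by choosing a Borel subalgebra that depends on the parameters. Rational values do require a separate argument: Remark \ref{none} shows that, for $\mathfrak{sl}_{m|1}$, the corresponding duality for deformed double current superalgebras fails at such a value.

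Our use of highest weight algebras follows the theory of Weyl modules \cite{CP,CFK}. Manning, Neher and Salmasian \cite{MNS} studied these algebras for $\mathfrak{sl}_n$ over a noncommutative ring, where the two end nodes of the Dynkin diagram also play a special role. Section \ref{secLie} collects what we need about current superalgebras. Section \ref{secY} derives commutation relations in the Yangian from Dunkl operators, together with a version of the coproduct of \cite{GNW,Ue}. The central step is Theorem \ref{top} in Section \ref{sectop}, which determines the possible highest weights. Section \ref{secSW} contains the main theorem. The last section removes the bound on $l$ from Theorem 6.11 of \cite{GJU} on deformed double current superalgebras.

\section{Lie superalgebras}\label{secLie}

Throughout, $m,n\ge2$ and $m\ne n$, so that $N=m+n\ge5$. We write $\N=\{0,1,\dots\}$. Brackets are supercommutators, and modules are not required to be $\Z_2$-graded.

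\subsection{The Lie superalgebra $\mathfrak{sl}_{m|n}$ and its weights}

Let $V=\C(m|n)$ have the homogeneous basis $e_1,\dots,e_N$, and put $s_i=(-1)^{|e_i|}$. In the \emph{standard numbering}, $e_1,\dots,e_m$ are even. We will also use other numberings of this basis. Let $\g=\mathfrak{sl}_{m|n}$, with diagonal Cartan subalgebra $\h$ and form $(h,h')=\str(hh')$. Let $\eps_i(h)$ be the $i$-th diagonal entry of $h$, and set
\[
\alpha_{ij}=\eps_i-\eps_j,\quad h_{ij}=s_iE_{ii}-s_jE_{jj}=s_i[E_{ij},E_{ji}],\quad \alpha_i=\alpha_{i,i+1},\quad h_i=h_{i,i+1}.
\]
Then $(h,h_{ij})=\alpha_{ij}(h)$. Up to a scalar, the only linear relation among the $\eps_i\in\h^*$ is $\sum s_i\eps_i=0$. Since $m\neq n$, the $\alpha_i$ form a basis of $\h^*$. We write $\nu\le\mu$ if $\mu-\nu\in\sum\N\alpha_i$. Let $\Pi_{a,b}\subset\h^*$ be the set of weights of $V^{\ot a}\ot(V^*)^{\ot b}$. Its largest element is $a\eps_1-b\eps_N$.

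A superscript $(p)$ indicates the $p$-th tensor factor. The transposition $\sigma_{pq}$ acts on $V^{\ot l}$ as $\sum_{i,j}s_jE_{ij}^{(p)}E_{ji}^{(q)}$.

\begin{definition}
A module is \emph{bounded} if $\h$ acts diagonalizably on it with finitely many weights. A weight $\mu$ is a \emph{top weight} if none of the $\mu+\alpha_{ij}$ with $i<j$ is a weight.
\end{definition}

\subsection{Current superalgebras and traces}

Let $R$ be one of $\C[u]$, $\C[u^{\pm1}]$, $\C[u,v]$, $\C[u^{\pm1},v]$, and put $S^dR=(R^{\ot d})^{S_d}$. For a linear map $\xi$ from $R$ to a commutative algebra, define
\[
\sum_{k\ge0}\Lambda_k^\xi(f)w^k=\exp\Big(-\sum_{r\ge1}\xi(f^r)\frac{w^r}{r}\Big).
\]
For $d\in\N$, we call $\xi$ a \emph{$d$-trace} if $\xi(1)=d$ and $\Lambda_k^\xi=0$ for all $k>d$. These are the Frobenius $d$-homomorphisms of \cite{BR}.

\begin{proposition}\label{known}
\begin{enumerate}
\item \textup{(\cite{BR}; see also \cite{MNS})} The map $f\mapsto\sum_pf^{(p)}\in S^dR$ is a $d$-trace whose values generate $S^dR$. Every $d$-trace is the composite of this map with an algebra homomorphism.
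\item \textup{(Garland's identities; see \cite{CP,CFK})} Let $x^+,x^-,h$ be the standard basis of $\mathfrak{sl}_2$ and let $\xi(f)=h\ot f$. Suppose that $\mathbf v\neq0$ is a vector of weight $d$ in a bounded $\mathfrak{sl}_2\ot R$-module and that $(x^+\ot R)\mathbf v=0$. Then $d\in\N$, $\Lambda^\xi_k(f)\mathbf v=0$ for $k>d$, and $\sum_{k=0}^d(x^-\ot f^{d-k})\Lambda_k^\xi(f)\mathbf v=0$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{garland}
Let $\mu$ be a top weight of a bounded $\g\ot R$-module $L$, and let $i<j$ with $s_i=s_j$. Then $\xi(f)=s_ih_{ij}\ot f$ acts on $L_\mu$ as a $d$-trace, where $d=s_i\mu(h_{ij})$. For $f\in R$ and $h$ in the span of $h_i,\dots,h_{j-1}$, we have
\begin{equation}\label{rec}
\sum_{k=0}^d(h\ot u^{d-k}f)\,\Lambda_k^\xi(u)=0\quad\text{on }L_\mu .
\end{equation}
If $u$ is invertible in $R$, then $\Lambda_d^\xi(u)$ is invertible on $L_\mu$.
\end{lemma}
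\begin{proof}
Proposition \ref{known}(2) gives the first claim, and shows that $\sum_k(E_{ji}\ot u^{d-k})\Lambda_k^\xi(u)$ kills $L_\mu$. Applying $E_{ij}\ot f$ gives \eqref{rec} for $h=h_{ij}$. For $i<i'<j$, applying $E_{ii'}$ and then $E_{i'j}\ot f$ gives it for $h=h_{i'j}$. Finally, $\Lambda_d^\xi(u)$ is the image of $(-1)^du^{\ot d}\in S^dR$.
\end{proof}

\subsection{Steinberg Lie superalgebras}

The Lie superalgebra $\st(R)$ has generators $F_{ij}(f)$ for $i\ne j$, linear in $f\in R$ and of the same parity as $E_{ij}$. Its relations are
\begin{equation}\label{strel}
[F_{ij}(f),F_{kk'}(g)]=\delta_{jk}F_{ik'}(fg)\qquad(i\ne k').
\end{equation}
The map $F_{ij}(f)\mapsto E_{ij}\ot f$ makes it a central extension of $\g\ot R$ \cite{CS}. It is the direct sum of the $F_{ij}(R)$ and of its zero weight space $\st_0$. The latter contains the kernel of the extension and is spanned by the elements $h_{ij}(f,g)=s_i[F_{ij}(f),F_{ji}(g)]=-h_{ji}(g,f)$. For distinct $i,j,k$, the Jacobi identity gives
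\begin{equation}\label{jac}
h_{ik}(fg,f')=h_{ij}(f,gf')+h_{jk}(g,f'f).
\end{equation}

\section{Affine super Yangians and Dunkl operators}\label{secY}

Until the end of Section \ref{secSW}, we set $R=\C[u^{\pm1},v]$ and
\[
c=\lambda,\qquad t=\frac{(m-n)\lambda}{2}-\beta,\qquad t'=t-(m-n)c .
\]
The numbering is standard in this section, except in Proposition \ref{comm}.

\subsection{Affine super Yangians}

Put $\alpha_0=\alpha_{N1}$, $h_0=h_{N1}$ and $a_{ij}=\alpha_j(h_i)$ for $i,j\in\Z/N\Z$. Put $\beta_{N-1,0}=-\beta_{0,N-1}=\beta$, and $\beta_{ij}=0$ otherwise.

\begin{definition}[Definition 5.4 in \cite{GJU}]
The superalgebra $Y_{\lambda,\beta}(\widehat{\mathfrak{sl}}(m|n))$ has generators $X^\pm_{i,r},H_{i,r}$ for $i\in\Z/N\Z$ and $r=0,1$, of which only $X^\pm_{0,r}$ and $X^\pm_{m,r}$ are odd. Let $\widetilde H_{i,1}=H_{i,1}-\frac\lambda2H_{i,0}^2$. The relations are the Serre relations of $\widehat{\mathfrak{sl}}(m|n)$ among the $X^\pm_{i,0}$, together with
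\begin{gather}
[H_{i,r},H_{j,r'}]=0,\quad [H_{i,0},X^\pm_{j,r}]=\pm a_{ij}X^\pm_{j,r},\quad [X^+_{i,r},X^-_{j,r'}]=\delta_{ij}H_{i,r+r'}\ \text{ if }r+r'\le1,\nonumber\\
[\widetilde H_{i,1},X^\pm_{j,0}]=\pm a_{ij}(X^\pm_{j,1}+\beta_{ij}X^\pm_{j,0}),\label{Y1}\\
[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]=\pm\tfrac\lambda2a_{ij}(X^\pm_{i,0}X^\pm_{j,0}+X^\pm_{j,0}X^\pm_{i,0})+\beta_{ij}[X^\pm_{i,0},X^\pm_{j,0}].\label{Y2}
\end{gather}
\end{definition}

The generators with $r=0$ define a homomorphism from $\g[u^{\pm1}]\oplus\C\mathfrak c$. Under it, $X^+_{i,0}=E_{i,i+1}$ and $X^-_{i,0}=s_iE_{i+1,i}$ for $i\ne0$, while $X^+_{0,0}=E_{N1}u$ and $X^-_{0,0}=s_NE_{1N}u^{-1}$.

The central element $\mathfrak c=\sum_iH_{i,0}$ kills every bounded module. Indeed, in the $\mathfrak{sl}_2$-triple $E_{12}u^r$, $E_{21}u^{-r}$, $h_1+r\mathfrak c$, the first two elements act nilpotently, with order bounded independently of $r$. So the operators $h_1+r\mathfrak c$ are diagonalizable with uniformly bounded eigenvalues. We therefore let $Y=Y_{\lambda,\beta}$ denote the quotient of the Yangian by $\mathfrak c$. We write $Y_0$ for its zero weight space and $U\subset Y$ for the image of $U(\g[u^{\pm1}])$.

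Define $D_h$, linearly in $h\in\h$, by $D_{h_i}=\widetilde H_{i,1}$ for $1\le i<N$. The $D_h$ commute, have weight zero, and generate $Y$ together with $U$. We filter $Y$ by placing $X^\pm_{i,r}$ and $H_{i,r}$ in degree $r$.

The relations show that there is an isomorphism
\[
\omega:Y_{\lambda,\beta}\to Y_{-\lambda,\beta},\qquad H_{i,r}\mapsto-H_{i,r},\quad X^+_{i,r}\mapsto X^-_{i,r},\quad X^-_{i,r}\mapsto(-1)^{|X^-_{i,r}|}X^+_{i,r}.
\]
It sends $D_h$ to $-D_h$ and $Xu^r$ to $\omega(X)(\zeta u)^{-r}$ for $X\in\g$, with a fixed sign $\zeta$. Replacing $\lambda$ by $-\lambda$ replaces $(t,t',c)$ by $(t',t,-c)$.

The next lemma is a weak form of identities found in \cite{GNW,Ue}.

\begin{lemma}\label{drop}
Let $D=\sum c_k\widetilde H_{k,1}$ and $h=\sum c_kh_k$, with sums over $\Z/N\Z$. If $\alpha_{ij}(h)=0$, then $[D,E_{ij}u^r]\in U$ for all $r\in\Z$.
\end{lemma}
\begin{proof}
Write $e_{i+pN,j+qN}=E_{ij}u^{q-p}$, and read the indices of roots modulo $N$. We prove the claim for $e_{ij}$, where $i\not\equiv j$ are integers, by induction on $|i-j|$. For $|i-j|=1$ it follows from \eqref{Y1}. For $|i-j|=2$ it follows from \eqref{Y1} and \eqref{Y2}, which give
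\[
[D,[X^\pm_{k,0},X^\pm_{k+1,0}]]\equiv\pm(\alpha_k+\alpha_{k+1})(h)[X^\pm_{k,1},X^\pm_{k+1,0}]\pmod U .
\]
If $|i-j|\ge3$, choose $k,k'$ strictly between $i$ and $j$ with $i,j,k,k'$ pairwise incongruent. Write $h=h'+h''$, where $\alpha_{ik},\alpha_{kj}$ vanish on $h'$ and $\alpha_{ik'},\alpha_{k'j}$ vanish on $h''$. Split $D=D'+D''$ accordingly. Now apply the induction hypothesis to $D'$ and $e_{ij}=[e_{ik},e_{kj}]$, and to $D''$ and $e_{ij}=[e_{ik'},e_{k'j}]$.
\end{proof}

For each $i\neq j$ fix $h\in\h$ with $\alpha_{ij}(h)=1$, and define $E_{ij}(u^rv^s)=(\ad D_h)^s(E_{ij}u^r)$. We denote its symbol in degree $s$ by $\overline E_{ij}(u^rv^s)$, and extend both notations linearly to $R$.

\begin{proposition}\label{gr}
The assignment $F_{ij}(f)\mapsto\overline E_{ij}(f)$ defines a surjection $U(\st(R))\to\gr Y$. In particular, if $\mu$ is a top weight of a bounded module $L$, then all weights of $YL_\mu$ are $\le\mu$.
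\end{proposition}
\begin{proof}
Since the $D_h$ commute, Lemma \ref{drop} gives $[\overline D_h,\overline E_{ij}(f)]=\alpha_{ij}(h)\overline E_{ij}(vf)$ for all $h\in\h$. The relations \eqref{strel} hold for $f,g\in\C[u^{\pm1}]$. If $\alpha_{ij}\neq\alpha_{kk'}$, choose $h,h'$ dual to these two independent roots. Applying powers of $\ad\overline D_h$ and $\ad\overline D_{h'}$ yields \eqref{strel} for all $f,g$. The case of equal roots follows by writing $\overline E_{ij}(g)=[\overline E_{ii'}(g),\overline E_{i'j}(1)]$.

The image contains the symbols of all the generators, so the map is onto. By the PBW theorem for $\st(R)$, the algebra $Y$ is then spanned by products $y^-y^0y^+$. Here $y^0\in Y_0$, and $y^+$ and $y^-$ are monomials in the $E_{ij}(f)$ with $i<j$ and $i>j$ respectively. This gives the last claim.
\end{proof}

\subsection{DDAHA and the Schur-Weyl functor}

The rational Cherednik algebra $\mathsf H_{t,c}(S_l)$ is generated by $S_l$ and by two families $\x_p$, $\y_p$ ($1\le p\le l$). Each family is commutative and is permuted by $S_l$, and
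\[
[\y_p,\x_q]=-c\sigma_{pq}\quad(p\ne q),\qquad[\y_p,\x_p]=t+c\sum_{q\ne p}\sigma_{pq}.
\]
Inverting the $\x_p$ gives $\HH_{t,c}(S_l)$. For $l=0$ both algebras are $\C$. Put $\mathfrak y_p=\frac12(\x_p\y_p+\y_p\x_p)$, and filter by the degree in the $\y_p$. The PBW theorem \cite{EG} gives $\gr\HH_{t,c}(S_l)=R^{\ot l}\rtimes S_l$, where $u^{(p)}$ and $v^{(p)}$ are the symbols of $\x_p$ and $\mathfrak y_p$. As in Section 4.1 of \cite{GJU}, let
\begin{equation}\label{J}
J(h)=D_h+\frac\lambda2\sum_{i<j}s_i\alpha_{ij}(h)E_{ji}E_{ij}.
\end{equation}

\begin{theorem}[Theorem 5.15 in \cite{GJU}]\label{functor}
For a right $\HH_{t,c}(S_l)$-module $M$, the space $SW(M)=M\ot_{\C[S_l]}V^{\ot l}$ is a $Y$-module, with
\[
Xu^r(\mathbf m\ot\mathbf v)=\sum_p\mathbf m\x_p^r\ot X^{(p)}\mathbf v,\qquad J(h)(\mathbf m\ot\mathbf v)=\sum_p\mathbf m\mathfrak y_p\ot h^{(p)}\mathbf v\qquad(X\in\g,\ h\in\h).
\]
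\end{theorem}

Let $\mathcal A_l$ be generated by the ring $\C[\x_p^{\pm1},(\x_p-\x_q)^{-1}]$ and commuting elements $\partial_p$ with $[\partial_p,f]=t\x_p\,\partial f/\partial\x_p$. The Dunkl homomorphism $\HH_{t,c}(S_l)\to\mathcal A_l\rtimes S_l$ \cite{EG} sends $\mathfrak y_p$ to $\partial_p-\frac c2\sum_{q\ne p}\frac{\x_p+\x_q}{\x_p-\x_q}\sigma_{pq}$. Taking $M=\mathcal A_l\rtimes S_l$ gives a homomorphism $\rho_l:Y\to\mathcal A_l^{\rm op}\ot\End(V^{\ot l})$ with
\begin{equation}\label{dunkl}
\rho_l(Xu^r)=\sum_p\x_p^rX^{(p)},\qquad\rho_l(J(h))=\sum_p\partial_ph^{(p)}-\frac c2\sum_{p\ne q}\frac{\x_p+\x_q}{\x_p-\x_q}\sigma_{pq}h^{(p)}.
\end{equation}
The $\rho_l$ are jointly injective on $U(\g[u^{\pm1}])$. Indeed, if $y\ne0$ has PBW degree $l$, then the image of $\rho_l(y)$ in $(\End(V)[u^{\pm1}]/\C\,\mathrm{id})^{\ot l}$ is the symmetrization of its symbol, which is nonzero. Identities in $U$ can therefore be checked with \eqref{dunkl}.

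Fix $r\in\Z$, write $\phi_r(x,y)=(x+y)\frac{x^r-y^r}{x-y}=\sum_\nu\phi_{r,\nu}x^\nu y^{r-\nu}$, and put $X*X'=\sum_\nu\phi_{r,\nu}(Xu^\nu)(X'u^{r-\nu})\in U$.

\begin{proposition}\label{comm}
Keep the elements $J(h)$ of \eqref{J}, but number the basis of $V$ arbitrarily. For diagonal matrices $h,h'$, set
\[
K(h,h')=t\,hh'-c\sum_{k<k'}s_k\alpha_{kk'}(h)\alpha_{kk'}(h')E_{k'k'}.
\]
Suppose that $h\in\h$, $i\ne j$ and $\eps_i(h)=\eps_j(h)=\eta$. Then, with signs $\pm$ that we will not need,
\begin{align}
[J(h),h_{ij}u^r]&=-rK(h,h_{ij})u^r-\frac c2\sum_{k<k'}s_k\alpha_{kk'}(h)\alpha_{kk'}(h_{ij})\,E_{k'k}*E_{kk'},\label{c1}\\
[J(h),E_{ij}u^r]&=-rt\eta E_{ij}u^r-\frac c2\sum_{k\ne i,j}\pm\alpha_{ik}(h)\,E_{kj}*E_{ik}\label{c2}\\
&=-rt'\eta E_{ij}u^r-\frac c2\sum_{k\ne i,j}s_k\alpha_{ik}(h)\,E_{ik}*E_{kj}.\label{c3}
\end{align}
\end{proposition}
\begin{proof}
The left-hand sides lie in $U$ by Lemma \ref{drop}. So do the right-hand sides, because $\str K(h,h')=t'\cdot(h,h')$ for $h,h'\in\h$, and hence $K(h,h_{ij})\in\h$. It suffices to apply $\rho_l$. If $X\in\g$ commutes with $h$, then \eqref{dunkl} gives
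\begin{equation}\label{star}
\rho_l([J(h),Xu^r])=-rt\sum_p\x_p^r(hX)^{(p)}-\frac c2\sum_{p\ne q}\phi_r(\x_p,\x_q)\,\sigma_{pq}(h^{(q)}-h^{(p)})X^{(q)}.
\end{equation}
For $X=E_{ij}$, the operator $\sigma_{pq}(h^{(q)}-h^{(p)})X^{(q)}$ equals $\sum_ks_k\alpha_{ik}(h)E_{ik}^{(p)}E_{kj}^{(q)}$. For $X=h_{ij}$, it has the same symmetrization in $p,q$ as $\sum_{k<k'}s_k\alpha_{kk'}(h)\alpha_{kk'}(h_{ij})E_{k'k}^{(p)}E_{kk'}^{(q)}$. The three formulas now follow from the symmetry of $\phi_r$, from
\[
\sum_{p\ne q}\phi_r(\x_p,\x_q)X^{(p)}X'^{(q)}=\rho_l(X*X')-2r\sum_p\x_p^r(XX')^{(p)},
\]
and from $\sum_ks_k\alpha_{ik}(h)=(m-n)\eta$.
\end{proof}

\subsection{Tensor products}

The coproduct below is due to Guay, Nakajima and Wendlandt \cite{GNW} in the even case and to Ueda \cite{Ue} in the super case. We include a proof because we need a different completion from the one in \cite{Ue}.

Grade $Y$ by $\deg X^\pm_{0,r}=\pm1$, with all other generators in degree $0$. For homogeneous $y$, put $\square y=y\ot1+z^{\deg y}(1\ot y)$. The map $\square$ preserves brackets. Let
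\[
\Omega=\sum_{i\ge j}s_jE_{ij}\ot E_{ji}+\sum_{r\ge1}z^r\sum_{i,j}s_jE_{ij}u^{-r}\ot E_{ji}u^r .
\]
Brackets with $\Omega$ are computed in $\mathfrak{gl}_{m|n}[u^{\pm1}]$.

\begin{proposition}\label{cop}
There is a homomorphism $\Delta:Y\to(Y\ot Y)((z))$ such that $\Delta(Xu^r)=\square(Xu^r)$ and $\Delta(D_h)=\square D_h+\lambda[h\ot1,\Omega]$.
\end{proposition}
\begin{proof}
Define $\Delta(X^\pm_{j,1})$ by \eqref{Y1}, using one index $i\ne0$ with $a_{ij}\ne0$, and taking $i=1$ if $j=0$. Define $\Delta(H_{0,1})=[\Delta X^+_{0,1},\Delta X^-_{0,0}]$. Then $\Delta y-\square y$ lies in $\mathcal U=(U\ot U)((z))$ for every generator $y$.

Put $x^\pm=X^\pm_{0,0}$. We have $[\Omega,\square x^+]=x^+\ot h_0$, $[\Omega,\square x^-]=-z^{-1}h_0\ot x^-$ and $[h_0,x^\pm]=0$. These give successively
\[
\Delta X^+_{0,1}=\square X^+_{0,1}+\lambda(x^+\ot h_0+[x^+\ot1,\Omega]),\qquad
\Delta H_{0,1}=\square H_{0,1}+\lambda(h_0\ot h_0+[h_0\ot1,\Omega]).
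\]
Hence $\Delta\widetilde H_{i,1}=\square\widetilde H_{i,1}+\lambda[h_i\ot1,\Omega]$ for all $i\in\Z/N\Z$.

We claim that every defining relation holds modulo $\mathcal U$. This is immediate for the relations of filtration degree at most one, since $\square$ preserves brackets. Modulo $\mathcal U$, the remaining bracket $[\Delta\widetilde H_{i,1},\Delta\widetilde H_{j,1}]$ is a series in the elements
\[
\big[\square\big(\alpha_{kk'}(h_j)\widetilde H_{i,1}-\alpha_{kk'}(h_i)\widetilde H_{j,1}\big),\ E_{kk'}u^{-r}\ot E_{k'k}u^r\big],
\]
which lie in $U\ot U$ by Lemma \ref{drop}. This proves the claim.

Substituting $z\x_q$ for $\x_q$ when $q>a$, and expanding in $z$, defines a homomorphism $\mathcal A_{a+b}\to(\mathcal A_a\ot\mathcal A_b)((z))$. For $p\le a<q$, it sends the terms of $\rho_{a+b}(J(h))$ containing $\sigma_{pq}$ to
\[
\frac c2\Big(1+2\sum_{r\ge1}z^r\x_p^{-r}\x_q^r\Big)\sum_{i,j}s_j\alpha_{ij}(h)E_{ij}^{(p)}E_{ji}^{(q)}.
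\]
By \eqref{J}, the sum of these terms is $(\rho_a\ot\rho_b)(\Delta J(h)-\square J(h))$. So $(\rho_a\ot\rho_b)\Delta$ agrees with the expansion of $\rho_{a+b}$ on the $Xu^r$ and $J(h)$, and hence on all generators. The error in each relation is thus an element of $\mathcal U$ killed by every $\rho_a\ot\rho_b$, so it is zero.
\end{proof}

\section{Top weights of bounded modules}\label{sectop}

From now on $(\lambda,\beta)\ne(0,0)$. Equivalently $(t,c)\neq(0,0)$, or again $(t,t')\ne(0,0)$.

\begin{definition}\label{adm}
A numbering of the basis of $V$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] for every $1\le k<N$ there are $i\le k<j$ with $s_i=s_j$;
\item[(ii)] $s_1t\notin c\,\Q_{\ge1}$ and $s_Nt'\notin-c\,\Q_{\ge1}$.
\end{enumerate}
\end{definition}

Signs satisfying (ii) always exist. Condition (i) only excludes the numberings in which all vectors of one parity precede all vectors of the other. As $m,n\ge2$, it holds whenever $s_1\ne s_2$ or $s_{N-1}\ne s_N$.

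\begin{theorem}\label{top}
For an admissible numbering, every top weight of a bounded $Y$-module has the form $a\eps_1-b\eps_N$ with $a,b\in\N$.
\end{theorem}

We first describe how the $D_h$ act on a top weight space $L_\mu$. Let $h_i(r)$ be the operator $h_iu^r$ on $L_\mu$, and let $\delta_i=-\ad D_{h_i}$. The $\delta_i$ are commuting derivations of $\End(L_\mu)$. Put $\tau_i=t-c(s_1+\dots+s_i)$, so that $\tau_0=t$ and $\tau_N=t'$.

\begin{lemma}\label{system}
There are operators $g_k(r)$ on $L_\mu$, for $1\le k\le N$ and $r\ne0$, such that
\begin{equation}\label{sys}
\begin{aligned}
g_i(r)-g_{i+1}(r)&=\tau_ih_i(r),\\
\delta_ih_j(r)&=0&&(|i-j|>1),\\
\delta_{i-1}h_i(r)=\delta_ih_{i-1}(r)&=-rs_ig_i(r)&&(1<i<N),\\
\delta_ih_i(r)&=r\big(ch_i(r)+s_ig_i(r)+s_{i+1}g_{i+1}(r)\big).
\end{aligned}
\end{equation}
The algebra $\mathcal C$ generated by all the $h_i(r)$ and $g_k(r)$ is commutative and stable under the $\delta_i$.
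\end{lemma}
\begin{proof}
Each product $E_{ji}E_{ij}$ acts on $L_\mu$ either as $0$ or as $[E_{ji},E_{ij}]$. Hence $J(h)-D_h$ acts there by a scalar. Fix $r\neq0$. Extend $h\mapsto hu^r|_{L_\mu}$ linearly to all diagonal matrices by sending the identity to $0$. Consider the bilinear map
\[
\h\times\h\to\End(L_\mu),\qquad Z(h,h')=-\tfrac1r[D_h,h'u^r]-K(h,h')u^r .
\]
By \eqref{c1}, $Z(h,h_{ij})=0$ whenever $\alpha_{ij}(h)=0$. So $Z(h,h_{ij})=\alpha_{ij}(h)Z_{ij}$ for some operators $Z_{ij}$. From $h_{ik}=h_{ij}+h_{jk}$ we get $Z_{ij}=Z_{jk}=Z_{ik}$. Thus $Z(h,h')=(h,h')Z_0$ for a single operator $Z_0$.

Let $G_i=\tau_is_iE_{ii}-c\sum_{j>i}E_{jj}$. Then $G_i-G_{i+1}=\tau_ih_i$, and $K(s_iE_{ii},s_jE_{jj})=cs_jE_{jj}+\delta_{ij}s_iG_i$ for $i\le j$. Since $K$ is symmetric, we obtain $K(h_i,h_j)=0$ for $|i-j|>1$, and
\[
K(h_{i-1},h_i)=-s_iG_i,\qquad K(h_i,h_i)=ch_i+s_iG_i+s_{i+1}G_{i+1}.
\]
As $(h_{i-1},h_i)=-s_i$ and $(h_i,h_i)=s_i+s_{i+1}$, the operators $g_i(r)=G_iu^r+Z_0$ satisfy \eqref{sys}.

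For fixed $r$, the $g_k(r)$ differ from each other by combinations of the commuting operators $h_i(r)$. So each remaining claim needs to be checked for only one $k$. If $1<k<N$ and $k\ne i,i+1$, then $\delta_i$ kills $h_k(r)$ or $h_{k-1}(r)$, and therefore kills $g_k(r)$. Such a $k$ exists because $N\ge5$, so $\mathcal C$ is stable.

If $j\ge3$, then $h_j(r')$ commutes with $D_{h_1}$, hence with $\delta_1h_2(r)$ and $g_2(r)$. If $j\le2$, it commutes in the same way with $\delta_4h_3(r)$ and $g_4(r)$. Finally, applying $\delta_1$ to $[g_4(r),h_2(r')]=0$ gives $[g_4(r),g_2(r')]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\mathfrak p$ be a minimal prime of $\mathcal C$. It is stable under $\delta_i$, because the kernel of $\exp(w\delta_i):\mathcal C\to(\mathcal C/\mathfrak p)[[w]]$ is a prime contained in $\mathfrak p$. So the $\delta_i$ extend to an algebraic closure $\K$ of the fraction field of $\mathcal C/\mathfrak p$. We now work in $\K$.

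By Lemma \ref{garland} and condition (i), each sequence $(h_i(r))_{r\in\Z}$ satisfies a linear recurrence. It therefore has a unique finite expansion
\[
h_i(r)=\sum_{z\in\K^\times}P_{i,z}(r)z^r,\qquad P_{i,z}\in\K[r].
\]
By Proposition \ref{known}(1), a $\K$-valued $d$-trace on $\C[u^{\pm1}]$ is a sum of evaluations at $d$ points of $\K^\times$. These points are the characteristic roots of \eqref{rec}. Lemma \ref{garland} thus gives the following statement for every $z$.
\begin{quote}
$(\dagger)$ If $i<j$ and $s_i=s_j$, then $s_i(P_{i,z}+\dots+P_{j-1,z})$ is a constant in $\N$. If this constant is zero, then $P_{i,z}=\dots=P_{j-1,z}=0$.
\end{quote}

Fix $z$ such that some $P_{i,z}$ is nonzero, and let $e=\max_i\deg P_{i,z}$. With $\ell_i=\delta_i(z)/z$, we have $\delta_i(P(r)z^r)=(r\ell_iP(r)+(\delta_iP)(r))z^r$. By \eqref{sys}, the $g_k(r)$ have similar expansions, in which the coefficient of $z^r$ lies in $r^{-1}\K[r]$ and has degree at most $e$. Let $\pi_i$ and $\gamma_k$ be the coefficients of $r^ez^r$ in $h_i(r)$ and $g_k(r)$. Comparing leading coefficients in \eqref{sys} gives
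\begin{equation}\label{lead}
\begin{gathered}
\gamma_i-\gamma_{i+1}=\tau_i\pi_i,\qquad \ell_i\pi_j=0\quad(|i-j|>1),\\
\ell_{i-1}\pi_i=\ell_i\pi_{i-1}=-s_i\gamma_i,\qquad \ell_i\pi_i=c\pi_i+s_i\gamma_i+s_{i+1}\gamma_{i+1}.
\end{gathered}
\end{equation}
The matrix $(\ell_i\pi_j)$ is symmetric and $\pi\ne0$, so $\ell=\theta\pi$ for some $\theta\in\K$. We claim that the support of $\pi$ is $\{1\}$ or $\{N-1\}$.

If $\theta=0$, then $\gamma_2=\dots=\gamma_{N-1}=0$. Now \eqref{lead} gives $c\pi_i=\tau_i\pi_i=0$ for $1<i<N-1$, and $t\pi_1=t'\pi_{N-1}=0$. The claim follows, since neither $(c,\tau_i)$ nor $(t,t')$ is zero.

Suppose that $\theta\ne0$ and that the claim fails. The support lies in $\{k-1,k\}$ for some $1<k<N$. Either $\pi_k\ne0$ and $k\le N-2$, or $\pi_{k-1}\ne0$ and $k\ge3$. In the first case $\gamma_{k+1}=0$ and $\gamma_k=\tau_k\pi_k$. In the second case $\gamma_{k-1}=0$ and $\gamma_k=-\tau_{k-1}\pi_{k-1}$. In both cases \eqref{lead} yields $\theta\pi_{k-1}=-s_k\tau_k$ and $\theta\pi_k=s_k\tau_{k-1}$. Writing $\Sigma=\pi_{k-1}+\pi_k$, we get
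\begin{equation}\label{res}
c=\theta\Sigma,\qquad t=\theta\Big(s_k\pi_k+\sum_{i<k}s_i\Sigma\Big),\qquad t'=-\theta\Big(s_k\pi_{k-1}+\sum_{j>k}s_j\Sigma\Big).
\end{equation}
By (i) and $m,n\ge2$, both parities occur among the indices greater than $k$, or both occur among those less than $k$.

Assume the former, and apply $(\dagger)$ to pairs $i\le k<j$. It shows that $s_k\pi_k$ and the $s_i\Sigma$ with $i<k$ lie in $\N$, and that they all vanish if $e>0$. Since $\pi\neq0$, we have $e=0$. The second part of $(\dagger)$ with $i=1$ then gives $s_1\Sigma>0$. By \eqref{res}, $s_1t\in c\,\Q_{\ge1}$, contrary to (ii).

Assume the latter, and use pairs $i<k\le j$. In the same way, $s_k\pi_{k-1}$ and the $s_j\Sigma$ with $j>k$ lie in $\N$, and $s_N\Sigma>0$. So $s_Nt'\in-c\,\Q_{\ge1}$, again contrary to (ii). The claim is proved.

If the support is $\{1\}$, then $(\dagger)$ for any $j>1$ with $s_j=s_1$ gives $e=0$ and $s_1\pi_1\in\N$. If it is $\{N-1\}$, we likewise get $e=0$ and $s_N\pi_{N-1}\in\N$. Since $\mu(h_i)=\sum_zP_{i,z}(0)$, we conclude that $s_1\mu(h_1)$ and $s_N\mu(h_{N-1})$ lie in $\N$, and that the other $\mu(h_i)$ vanish.
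\end{proof}

\section{Schur-Weyl duality for the affine super Yangian and two DDAHAs}\label{secSW}

\subsection{The main theorem}

Put $\HH_a=\HH_{t,c}(S_a)$ and $\HH'_b=\HH_{t',-c}(S_b)$.

\begin{theorem}\label{main}
Suppose that $m,n\ge2$, $m\ne n$ and $(\lambda,\beta)\ne(0,0)$.
\begin{enumerate}
\item For every $l\ge0$, the functor $SW$ is an equivalence from right $\HH_l$-modules to bounded $Y$-modules with weights in $\Pi_{l,0}$.
\item For all $a,b\ge0$, there is a fully faithful functor $SW_{a,b}$ from right $\HH_a\ot\HH'_b$-modules to bounded $Y$-modules with weights in $\Pi_{a,b}$, and $SW_{l,0}\cong SW$. Every bounded $Y$-module has a finite filtration whose quotients have the form $SW_{a,b}(M)$.
\item The map $(a,b,M)\mapsto SW_{a,b}(M)$ is a bijection, up to isomorphism, from triples with $M$ simple to simple bounded $Y$-modules.
\end{enumerate}
\end{theorem}

A module is integrable of level $l$ in the sense of \cite{GJU} if, over $\g$, it is a direct sum of submodules of $V^{\ot l}$. Such modules have weights in $\Pi_{l,0}$, and they include every $SW(M)$. So part (1) is the equivalence of Theorem 5.16 in \cite{GJU} without the condition $m,n>l$. It also shows that complete reducibility over $\g$ follows from the condition on weights.

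\begin{remark}
The pair $\lambda=\beta=0$ must be excluded. In that case every $S_l$-module becomes an $\HH_l$-module with $\x_p=1$ and $\mathfrak y_p=0$. By the hook theorem \cite{BeRe}, $SW$ kills the Specht module of the rectangle with $m+1$ rows and $n+1$ columns. Also, every simple finite-dimensional $\g$-module becomes a $Y$-module by evaluation at $(u,v)=(1,0)$, and its weights need not be integral.
\end{remark}

For the proof we fix a numbering as follows. Choose $s_1,s_N$ satisfying Definition \ref{adm}(ii). If $tt'=0$, one of the two signs is unrestricted, and we take $s_1\ne s_N$. Put $s_2=-s_1$ and $s_{N-1}=-s_N$, and number the other vectors arbitrarily. This numbering is admissible. It remains admissible after exchanging $i$ and $i+1$ for any $1<i<N-1$, since the exchange leaves position $2$ or position $N-1$ untouched.

Let $\e\in\C[S_a]$ be the symmetrizing idempotent if $s_1=1$ and the antisymmetrizing idempotent if $s_1=-1$. Define $\e'\in\C[S_b]$ in the same way from $s_N$. Put $B=(\e\HH_a\e)^{\rm op}$ and $B'=(\e'\HH'_b\e')^{\rm op}$. Then $\gr B=S^aR$ and $\gr B'=S^bR$.

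\subsection{Highest weight algebras}

For a finite set $\Pi\subset\h^*$, let $Y_\Pi$ be the quotient of $Y$ by the ideal generated by the elements of $S(\h)$ that vanish on $\Pi$. Its modules are the bounded modules with weights in $\Pi$. It contains idempotents $1_\nu$ that project onto the weight spaces.

\begin{proposition}\label{corner}
Let $\mu=a\eps_1-b\eps_N$, and let $\Pi\supset\Pi_{a,b}$ be a finite set of weights $\le\mu$. Then $A=1_\mu Y_\Pi1_\mu$ is isomorphic to $B\ot B'$, compatibly with the projection $Y_\Pi\to Y_{\Pi_{a,b}}$. If $b=0$, the action of $A$ on $SW(M)_\mu=M\e$ is the natural action of $B$.
\end{proposition}
\begin{proof}
Give $W=Y_\Pi1_\mu$ and $A=W_\mu$ the filtrations induced from $Y$. By Proposition \ref{gr}, $\gr W$ is a cyclic $\st(R)$-module, and the algebra $\overline A=\gr A$ is generated by the image of $\st_0$. For a module $L$ with weights $\le\mu$, we write $L^{[i]}=\bigoplus_kL_{\mu-k\alpha_i}$.

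\emph{Step 1: generators of $\overline A$.} Let $1<i<N-1$. If $k$ is maximal such that $\mu-k\alpha_i$ is a weight of $W$, then this is a top weight for the numbering with $i$ and $i+1$ exchanged. Theorem \ref{top} gives $k\alpha_i\in\Z\eps_1+\Z\eps_N$, so $k=0$ because $N\ge5$. It follows that $F_{ij}(R)$ and $h_{ij}(f,g)$ kill $\overline A$ whenever $1<i,j<N$.

Define the elements
\[
\Xi(f)=[E_{12}(f),E_{21}],\qquad\Xi'(f)=-[E_{N,N-1}(f),E_{N-1,N}]
\]
of $Y_0$. Let $\xi,\xi':R\to\overline A$ be the linear maps given on monomials by their symbols. By \eqref{jac}, $h_{1j}(f,g)$ and $h_{1k}(fg,1)$ have the same image in $\overline A$ for distinct $1<j,k<N$. This image is therefore $s_1\xi(fg)$. Likewise $h_{Nj}(f,g)$ has image $-s_N\xi'(fg)$. Using \eqref{jac} once more for $h_{1N}$, we find that every $h_{ij}(f,g)$ has image
\[
\eps_1(h_{ij})\xi(fg)-\eps_N(h_{ij})\xi'(fg).
\]
So the action of $\st_0$ on $\overline A$ factors through $\h\ot R$. The central kernel of $\st(R)\to\g\ot R$ kills the generator of $\gr W$, which is thus a $\g\ot R$-module. The algebra $\overline A$ is commutative and generated by the values of $\xi$ and $\xi'$, with $\xi(1)=a$ and $\xi'(1)=b$.

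\emph{Step 2: $\xi$ is an $a$-trace and $\xi'$ is a $b$-trace.} If $s_1\ne s_N$, this is Lemma \ref{garland} for the pairs $(1,N-1)$ and $(2,N)$. Suppose that $s_1=s_N$, so that $tt'\ne0$. The same lemma shows that $\xi+\xi'$ is a $d$-trace, with $d=a+b$. We separate the two summands with a derivation.

Given $\eta,\eta'\in\C$, choose $h\in\h$ with $\eps_1(h)=\eps_2(h)=\eta$ and $\eps_{N-1}(h)=\eps_N(h)=\eta'$. The $E_{ij}u^r$ with $i<j$ and $(i,j)\ne(1,2)$ kill $W^{[1]}$. Since $\alpha_1(h)=0$, it follows from \eqref{J} that $J(h)-D_h$ acts on $W^{[1]}$ as an element of $\h$. So $J(h)$ commutes there with every $D_{h'}$. By \eqref{c2}, we also have $[J(h),E_{12}u^r]=-rt\eta E_{12}u^r$ and $[J(h),E_{21}]=0$ on $W^{[1]}$. The same reasoning applies to $W^{[N-1]}$, with \eqref{c3}. Hence, in $A$,
\[
[J(h),\Xi(u^rv^s)]=-rt\eta\,\Xi(u^rv^s),\qquad[J(h),\Xi'(u^rv^s)]=-rt'\eta'\,\Xi'(u^rv^s).
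\]
Because $\overline A$ is commutative, $\ad J(h)$ preserves the filtration of $A$. For $(\eta,\eta')=(-1/t,0)$ it induces a derivation of $\overline A$ that multiplies $\xi(u^rv^s)$ by $r$ and kills the values of $\xi'$.

Let $f\in u\C[u,v]$. The component of $\Lambda_k^{\xi+\xi'}(f)=\sum_j\Lambda^\xi_j(f)\Lambda^{\xi'}_{k-j}(f)$ with eigenvalue zero is $\Lambda_k^{\xi'}(f)$. Thus $\Lambda_k^{\xi'}(f)=0$ for $k>d$. Extend $\xi'$ to an $\overline A$-linear map on $\overline A\ot R$. By polarization, the same vanishing holds for $f\in u\overline A[u,v]$.

By Lemma \ref{garland}, $\xi'$ vanishes on the ideal generated by a polynomial in $\overline A[u]$ with invertible constant term. Modulo this ideal, every $f\in R$ is congruent to an element of $u\overline A[u,v]$. So $\Lambda_k^{\xi'}=0$ on all of $R$ for $k>d$. Finally, the definition of $\Lambda$ gives
\[
\frac{d}{dw}\Lambda^{\xi'}_{k+1}(f+w)\Big|_{w=0}=(k-b)\Lambda_k^{\xi'}(f).
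\]
By descending induction, $\Lambda_k^{\xi'}=0$ for $k>b$. The choice $(\eta,\eta')=(0,-1/t')$ treats $\xi$ in the same way.

In both cases, Proposition \ref{known}(1) now gives a surjection
\begin{equation}\label{upper}
S^aR\ot S^bR\longrightarrow\overline A .
\end{equation}

\emph{Step 3: the isomorphism.} Let $L=SW(\HH_a)$. Let $L'$ be the pullback under $\omega$ of the $Y_{-\lambda,\beta}$-module $SW(\HH'_b)$. Both are $\Z_2$-graded. Their highest weight spaces are $T=L_{a\eps_1}=\HH_a\e$ and $T'=L'_{-b\eps_N}=\HH'_b\e'$.

The action of $Y_0$ on these spaces commutes with left multiplication. It is therefore given by filtered homomorphisms $\varphi:Y_0\to B$ and $\varphi':Y_0\to B'$. By Theorem \ref{functor}, $\overline E_{ij}(f)$ acts on $\gr L$ as $\sum_pf^{(p)}E_{ij}^{(p)}$. For a monomial $f$, the symbols of $\varphi(\Xi(f))$ and $\varphi'(\Xi'(f))$ are consequently $\sum_pf^{(p)}$ and $\sum_pf((\zeta u)^{-1},v)^{(p)}$.

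By Proposition \ref{cop}, $\mathcal L=(L\ot L')((z))$ is a $Y$-module with weights in $\Pi_{a,b}$, and $\mathcal L_\mu=(T\ot T')((z))$. On $\mathcal L^{[1]}$ the second tensor factor lies in $T'$, because $-b\eps_N-k\alpha_1$ is not a weight of $L'$ for $k>0$. Each term of $[h\ot1,\Omega]$ preserves the total weight but changes the weight of the second factor, so it kills $\mathcal L^{[1]}$. Therefore $D_h$ acts on $\mathcal L^{[1]}$ as $\square D_h$, while $E_{12}u^r$ and $E_{21}$ act only on the first factor. It follows that $\Xi(f)$ acts on $\mathcal L_\mu$ as $\varphi(\Xi(f))\ot1$. In the same way, using $\mathcal L^{[N-1]}$, we find that $\Xi'(u^rv^s)$ acts as $z^r(1\ot\varphi'(\Xi'(u^rv^s)))$.

By Step 1, the $k$-th filtered piece of $A$ is spanned by products of these elements of total $v$-degree at most $k$. So $A$ acts on $\mathcal L_\mu$ through $(B\ot B')[z^{\pm1}]$. Setting $z=1$ gives a filtered homomorphism $\psi:A\to B\ot B'$. By the computation of symbols above, the composite of \eqref{upper} with $\gr\psi$ is an isomorphism. Since \eqref{upper} is onto, $\gr\psi$ is an isomorphism, and hence so is $\psi$.

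The module $\mathcal L$ does not depend on $\Pi$, which gives the compatibility. If $b=0$, then $\psi$ is induced by $\varphi$, and the last claim follows from $SW(M)=M\ot_{\HH_a}L$.
\end{proof}

\subsection{Equivalence of categories}

The second part of the next lemma is a version of known results on spherical values \cite{GS,BE}. Here it is a consequence of Theorem \ref{top}.

\begin{lemma}\label{full}
For any admissible numbering, the following hold.
\begin{enumerate}
\item Every nonzero bounded module with weights in $\Pi_{l,0}$ has the weight $l\eps_1$.
\item $\HH_a\e\HH_a=\HH_a$ and $\HH'_b\e'\HH'_b=\HH'_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal weight $\sum\nu_i\eps_i$, where $\nu_i\in\N$ and $\sum\nu_i=l$. By Theorem \ref{top}, it equals $a'\eps_1-b'\eps_N$ for some $a',b'\in\N$. So $(\nu_1-a',\nu_2,\dots,\nu_{N-1},\nu_N+b')$ is a multiple of $(s_1,\dots,s_N)$. Both signs occur among $s_2,\dots,s_N$, so this multiple is zero. This proves (1).

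Let $M=\HH_a/\HH_a\e\HH_a$. Replace $(m,n)$ by $(m+a,n+a)$, which does not change $t,t',c$. Choose an admissible numbering with the same first and last signs. Then $SW(M)_{a\eps_1}=M\e=0$, so $SW(M)=0$ by (1). Since $V^{\ot a}$ now contains the regular representation of $S_a$, we get $M=0$. The statement for $\e'$ follows by changing $\lambda$ to $-\lambda$ and reversing the numbering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{full}(2), the functor $M\mapsto M(\e\ot\e')$ is an equivalence from right $\HH_a\ot\HH'_b$-modules to left $B\ot B'$-modules.

Let $\mu=l\eps_1$. By Lemma \ref{full}(1), the idempotent $1_\mu$ generates the unit ideal of $Y_{\Pi_{l,0}}$. By Proposition \ref{corner}, $L\mapsto L_\mu$ is thus an equivalence from $Y_{\Pi_{l,0}}$-modules to $B$-modules. Its composite with $SW$ is the equivalence $M\mapsto M\e$. This proves (1).

Now let $\mu$, $\Pi$ and $A$ be as in Proposition \ref{corner}. Call a $Y_\Pi$-module $L$ \emph{$\mu$-minimal} if $L_\mu$ generates $L$ and meets every nonzero submodule nontrivially. As for any idempotent in any ring, $L\mapsto1_\mu L$ is an equivalence from $\mu$-minimal modules to $A$-modules, under which simple modules correspond. The inverse sends $E$ to the quotient of $Y_\Pi1_\mu\ot_AE$ by its largest submodule killed by $1_\mu$.

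Define $SW_{a,b}(M)$ to be the $\mu$-minimal $Y_{\Pi_{a,b}}$-module corresponding to $M(\e\ot\e')$. This functor is fully faithful, and it preserves and reflects simplicity. Lemma \ref{full}(1) shows that $SW(M)$ is $l\eps_1$-minimal, so $SW_{l,0}\cong SW$. Since $A$ is independent of $\Pi$, every bounded $\mu$-minimal module with weights $\le\mu$ is isomorphic to $SW_{a,b}(M)$ for a unique $M$.

Let $L\ne0$ be bounded, and let $\mu$ be a maximal weight. By Theorem \ref{top}, $\mu=a\eps_1-b\eps_N$ for some $a,b\in\N$. By Proposition \ref{gr}, $L_1=YL_\mu$ has weights $\le\mu$. Let $L_2$ be the largest submodule of $L_1$ without the weight $\mu$. Then $L_1/L_2$ is $\mu$-minimal, so it has the form $SW_{a,b}(M)$. The modules $L_2$ and $L/L_1$ have fewer weights than $L$, and (2) follows by induction.

If $L$ is simple, then $L=L_1/L_2$. Its largest weight $\mu$ determines $(a,b)$, and $L_\mu$ determines $M$. This proves (3).
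\end{proof}

\section{Schur-Weyl duality for deformed double current superalgebras}

The superalgebra $\mathcal D=\mathcal D_{t,c}(\mathfrak{sl}_{m|n})$ of Definition 6.7 in \cite{GJU} has generators $E_{ij}$, $\mathsf k(E_{ij})$, $\mathsf q(E_{ij})$ for $i\ne j$. We use the following facts from Section 6 of that paper.
\begin{enumerate}
\item[(a)] There are homomorphisms from $U(\g[u])$ and $U(\g[v])$ to $\mathcal D$, agreeing on $\g$, with $E_{ij}u\mapsto\mathsf k(E_{ij})$ and $E_{ij}v\mapsto\mathsf q(E_{ij})$.
\item[(b)] The relations of $\mathcal D$ are those of a presentation of $\st(\C[u,v])$ on the generators $F_{ij}(1),F_{ij}(u),F_{ij}(v)$ (Proposition 6.4), except that elements of $U(\g)$ are added to the relations involving both $\mathsf k$ and $\mathsf q$.
\item[(c)] For a right $\mathsf H_{t,c}(S_l)$-module $M$, the space $SW(M)=M\ot_{\C[S_l]}V^{\ot l}$ is a $\mathcal D$-module. The elements $\mathsf k(X)$ and $\mathsf q(X)$ act by $\sum_p\x_p\ot X^{(p)}$ and $\sum_p\y_p\ot X^{(p)}$ (Proposition 6.9).
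\end{enumerate}

\begin{theorem}\label{ddca}
Suppose that $m,n\ge2$, $m\ne n$ and $(t,c)\ne(0,0)$. For every $l\ge0$, the functor $SW$ is an equivalence from right $\mathsf H_{t,c}(S_l)$-modules to bounded $\mathcal D$-modules with weights in $\Pi_{l,0}$. These are exactly the integrable modules of level $l$.
\end{theorem}
\begin{proof}
We give the changes to the proof of Theorem \ref{main}(1). Take $R=\C[u,v]$, and let $U$ be the image of $U(\g[u])$. Let $D_h=J(h)$ be the image of $h\ot v$. These elements commute by (a). Filter $\mathcal D$ by the degree in $\mathsf q$. By (b), $U(\st(R))$ maps onto $\gr\mathcal D$. This gives Proposition \ref{gr}, as well as Lemma \ref{drop} for $D=D_h$ and $r\ge0$.

Use the rational Dunkl operators $\y_p\mapsto\partial_p-c\sum_{q\ne p}(\x_p-\x_q)^{-1}\sigma_{pq}$, where $[\partial_p,f]=t\,\partial f/\partial\x_p$. For $r\ge1$, formula \eqref{star} holds with $\x_p^{r-1}$ in place of $\x_p^r$ and with $\phi_r(x,y)=2\frac{x^r-y^r}{x-y}$. Define $*$ from this $\phi_r$. Then \eqref{c1} holds with $K(h,h_{ij})u^{r-1}$ in place of $K(h,h_{ij})u^r$. The proof of Lemma \ref{system} now gives operators $g_k(r)$ for $r\ge0$. The only change is that the operators on the right of the last two lines of \eqref{sys} have argument $r-1$.

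It follows that the series $\sum_{r\ge0}h_i(r)w^r/r!$ and $\sum_{r\ge0}g_k(r)w^r/r!$ satisfy \eqref{sys}, with the factor $r$ replaced by $w$. Over $\K$, Lemma \ref{garland} gives finite expansions
\[
\sum_{r\ge0}h_i(r)\frac{w^r}{r!}=\sum_{z\in\K}P_{i,z}(w)e^{zw},
\]
with polynomials $P_{i,z}$ satisfying $(\dagger)$. With $\ell_i=\delta_i(z)$, their leading coefficients satisfy \eqref{lead}. The rest of the proof of Theorem \ref{top} is unchanged. So is the proof of Lemma \ref{full}, for part (1) and for $\e$.

Proposition \ref{corner} is needed only for $(a,b)=(l,0)$ and $\Pi=\Pi_{l,0}$. Here $\mu-\alpha_{N-1}\notin\Pi$, so $\xi'=0$ in Step 1. Lemma \ref{garland}, for any $j>1$ with $s_j=s_1$, shows that $\xi$ is an $l$-trace. The action on $SW(\mathsf H_{t,c}(S_l))_\mu$ gives a filtered homomorphism $\varphi:A\to(\e\mathsf H_{t,c}(S_l)\e)^{\rm op}$. The composite of \eqref{upper} with $\gr\varphi$ is the identity of $S^lR$, so $\varphi$ is an isomorphism. We conclude as in Theorem \ref{main}(1).
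\end{proof}

\begin{remark}\label{none}
The algebra $\mathcal D$ and the functor $SW$ are also defined for $n=1$ and $m\ge4$, but Theorem \ref{ddca} is false there. Let $t=(m+1)c\ne0$. Then $\mathsf H_{t,c}(S_{m+1})$ maps onto the Weyl algebra $\C\langle\x,\y\rangle/([\y,\x]-c)$ by $\x_p\mapsto\x$, $\y_p\mapsto\y$, $\sigma_{pq}\mapsto-1$. Applying $SW$ to this quotient gives a nonzero module $L$ which, over $\g$, is a sum of copies of $\bigwedge^{m+1}V$.

In the standard numbering, the highest weight of $\bigwedge^{m+1}V$ is $\eps_1+\dots+\eps_{m+1}=2(\eps_1+\dots+\eps_m)$. So $L$ is also integrable of level $2m$. It does not have the weight $2m\eps_{m+1}$. However, $-t\notin c\,\Q_{\ge1}$, so the proof above shows that the antisymmetrizer generates the unit ideal of $\mathsf H_{t,c}(S_{2m})$. Hence $SW(M)$ has the weight $2m\eps_{m+1}$ for every nonzero $\mathsf H_{t,c}(S_{2m})$-module $M$, and $L$ is not of this form.
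\end{remark}

\begin{thebibliography}{GNW}
\bibitem[BeRe]{BeRe} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).
\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).
\bibitem[BR]{BR} V. Buchstaber, E. Rees, \emph{The Gelfand map and symmetric products}, Selecta Math. 8 (2002).
\bibitem[CFK]{CFK} V. Chari, G. Fourier, T. Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010).
\bibitem[CP]{CP} V. Chari, A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).
\bibitem[CS]{CS} H. Chen, J. Sun, \emph{Universal central extensions of $\mathfrak{sl}_{m|n}$ over $\Z/2\Z$-graded algebras}, J. Pure Appl. Algebra 219 (2015).
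\bibitem[EG]{EG} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).
\bibitem[GS]{GS} I. Gordon, J. T. Stafford, \emph{Rational Cherednik algebras and Hilbert schemes}, Adv. Math. 198 (2005).
\bibitem[Gu1]{Gu1} N. Guay, \emph{Cherednik algebras and Yangians}, Int. Math. Res. Not. (2005).
\bibitem[Gu2]{Gu2} N. Guay, \emph{Affine Yangians and deformed double current algebras in type A}, Adv. Math. 211 (2007).
\bibitem[GJU]{GJU} N. Guay, P. Jankovic, M. Ueda, \emph{Affine super Yangians and deformed double current superalgebras}, arXiv:2404.07328.
\bibitem[GNW]{GNW} N. Guay, H. Nakajima, C. Wendlandt, \emph{Coproduct for Yangians of affine Kac-Moody algebras}, Adv. Math. 338 (2018).
\bibitem[Lu]{Lu} K. Lu, \emph{Schur-Weyl duality for quantum toroidal superalgebras}, arXiv:2109.09005.
\bibitem[MNS]{MNS} N. Manning, E. Neher, H. Salmasian, \emph{Integrable representations of root-graded Lie algebras}, arXiv:1509.06784.
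\bibitem[Ue]{Ue} M. Ueda, \emph{Construction of affine super Yangian}, arXiv:1911.06666.
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Schur duality in the toroidal setting}, Comm. Math. Phys. 182 (1996).
\end{thebibliography}

\end{document}
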